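\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbL}{\mathbb L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\tt i}}
\newcommand{\half}{\tfrac12}
\newcommand{\OL}{O_{\mathbb L}}
\newcommand{\bD}{\mathbf D}

\title{A direct proof of the Edgeworth expansion\\ for the error of the Euler scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Edgeworth expansion of Podolskij, Veliyev and Yoshida for the normalised Euler error of a scalar diffusion, observed at finitely many times and jointly with a reference variable. The proof rests on an interpolation in time, a lower bound for a Malliavin matrix, and Rellich's compactness theorem. The test functions and the error term are those of the original theorem, and the hypotheses are slightly weaker. We also correct the explicit formula for the adaptive part of the second order term.
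\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion on $[0,1]$. We study a scalar diffusion $X$ together with its Euler scheme $X^n$,
\[
dX_t=a(X_t)\,dt+b(X_t)\,dW_t,\qquad
dX^n_t=a(X^n_{\varphi_n(t)})\,dt+b(X^n_{\varphi_n(t)})\,dW_t,
\]
where $X_0=X^n_0=x_0$ and $\varphi_n(t)=\lfloor nt\rfloor/n$. The first order behaviour of the error is classical \cite{KP,JP}. Put
\begin{equation}\label{SigmaK}
\Sigma_t=\exp\Big(\int_0^tb'(X_s)\,dW_s+\int_0^t\big(a'-\half b'^2\big)(X_s)\,ds\Big),\qquad K_t=-\Sigma_t^{-1}bb'(X_t).
\end{equation}
Then $V^n=\sqrt n\,(X^n-X)$ converges stably in law to $\Sigma M$, where $M_t=2^{-1/2}\int_0^tK_s\,dB_s$ and $B$ is a Brownian motion independent of $W$.

Podolskij, Veliyev and Yoshida \cite[Theorem 4.3 and Corollary 4.4]{PVY} expand the joint law of $(V^n_{T_1},\dots,V^n_{T_k})$ and a reference variable $F$ up to an error $o(n^{-1/2})$, uniformly over measurable test functions of polynomial growth. Their proof invokes the general martingale expansion of \cite{Y13}. To apply it, they need a stable central limit theorem for the second order terms, truncation functionals, and decay estimates for characteristic functions in several regimes of time and frequency. General expansion theorems for Skorokhod integrals are developed in \cite{NY,Y21}, but we know of no other proof for the Euler error.

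Our aim is a proof that needs none of these tools. We follow the true error up to time $t$ and its mixed normal limit afterwards. It\^o's formula and duality then write the difference of the two laws exactly as $n^{-1/2}$ times an expression in at most six derivatives of the test function. Seven integrations by parts make the rescaled difference relatively compact in $L^1$, up to a negligible part. It then suffices to identify its limit at each fixed frequency.

The statement itself needs one correction. The explicit adaptive symbol in \cite[Section 4.2]{PVY} gives the wrong mean for geometric Brownian motion (Section \ref{compare}). We therefore prove the theorem with the corrected symbol. All references to \cite{PVY} are to its arXiv version.

Several ingredients are borrowed. The interpolation is a continuous form of Lindeberg's replacement method. The factorisation in Lemma \ref{transport} and the repeated use of duality come from \cite{Y13}; see \cite{CKL} for duality in the weak error analysis of the Euler scheme. Pairing Malliavin derivatives with the integrand of the leading martingale is the device of \cite{NNPe,NY}, and Lemma \ref{corrector} is a perturbed test function in the sense of \cite{Ku}. The regularised integration by parts and the smoothing step follow \cite{NNPo,BCP}.

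Section \ref{sec2} fixes the notation and states the result, and Section \ref{sec3} expands the coefficients of the error process. In Section \ref{sec4} we deduce the theorem from three propositions, which are proved in Section \ref{sec5}.

\section{Background}\label{sec2}

\subsection{Definitions and notation}

We work on the Wiener space of $(W,B)$ and put $\mathcal F=\sigma(W)$ and $\bbH=L^2([0,1])$. We write $D$ and $\delta$ for the Malliavin derivative and the divergence with respect to $W$. The Sobolev spaces are $\bbD_{l,p}$ and $\bbD_{l,\infty}=\bigcap_p\bbD_{l,p}$, and $\bbL_{\infty-}=\bigcap_p\bbL^p$. The Malliavin matrix of $Y$ is $\sigma_Y$. If $\eta$ is an It\^o process, we write $d\eta_t=\dot\eta_t\,dt+\eta^W_t\,dW_t$. Functions of one variable that appear without an argument are evaluated at $X_t$. The following condition is in force throughout.

\begin{description}
\item[(A)] The coefficients $a,b$ are smooth, with bounded derivatives of every order $\ge1$.
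\end{description}

We abbreviate
\[
\ep=n^{-1/2},\qquad \theta_t=n\,(t-\varphi_n(t)),\qquad w_t=\sqrt n\,(W_t-W_{\varphi_n(t)}).
\]
A quantity is $O(\ep^j)$ if, for every $p$, its norm in $\bbD_{7,p}$ is at most a constant times $\ep^j$, uniformly in $n$ and in all time variables. For a polynomial this refers to its coefficients. We write $\OL(\ep^j)$ for the same bound in $\bbL^p$. By H\"older's inequality, these orders multiply.

A family of variables $\Gamma\in\bbD_{9,\infty}$ is \emph{tame} if, for every $p$, the variables $\Gamma$ and their kernels $D_{r_1}\cdots D_{r_l}\Gamma$, $l\le9$, are bounded in $\bbL^p$, uniformly over the family and over $r_1,\dots,r_l$. Then $\Gamma$, $D_r\Gamma$ and $D_rD_s\Gamma$ are all $O(1)$.

Besides the chain rule and the rule for differentiating an It\^o integral, we use two standard facts from \cite[Sections 1.3, 1.5 and 2.2]{N}.

\begin{description}
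\item[(M1)] The operator $\delta$ extends the It\^o integral and is continuous from $\bbD_{l,p}(\bbH)$ to $\bbD_{l-1,p}$ for $l\ge1$, $p>1$. It satisfies $\E[\Gamma\delta(y)]=\E\langle D\Gamma,y\rangle_\bbH$ and $\Gamma\delta(y)=\delta(\Gamma y)+\langle D\Gamma,y\rangle_\bbH$.
\item[(M2)] The pair $(X,\log\Sigma)$ solves an equation with smooth coefficients whose derivatives are bounded. Consequently, let $\Gamma_t=f(X_t)\Sigma_t^j$, where $j\in\mathbb Z$ and $f$ is smooth with all derivatives of polynomial growth. Then $(\Gamma_t)$ is tame and bounded in every $\bbD_{l,p}$. The kernels $D_s\Gamma_t$ and $D_rD_s\Gamma_t$ are $\bbL^p$-continuous on $r\le s\le t$, and $D_t\Gamma_t=\Gamma^W_t$.
\end{description}

For a function $h$ and a signed measure $\mu$ on $\R^d$ we set
\[
\|h\|_\gamma=\sup_y\frac{|h(y)|}{(1+|y|)^\gamma},\qquad
\|\mu\|^*_\gamma=\int(1+|y|)^\gamma\,|\mu|(dy).
\]
Thus $\|\mu\|^*_\gamma$ is the supremum of $\int h\,d\mu$ over $h\in C_c^\infty$ with $\|h\|_\gamma\le1$. The class $\mathcal E(L,\gamma)$ consists of the measurable $h$ with $\|h\|_\gamma\le L$. The sign $\lesssim$ hides constants that do not depend on $n$, on time or on the test function.

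\subsection{Random symbols and the main result}

Fix $0=T_0<T_1<\dots<T_k\le1$ and an $\mathcal F$-measurable vector $F\in\R^q$, $q\ge0$. Let $d=2k+q$ and
\[
Z_t=Z^n_t=\Sigma_t^{-1}V^n_t,\qquad Z_n=(Z_{T_1},\dots,Z_{T_k}),\qquad G=(\Sigma_{T_1},\dots,\Sigma_{T_k},F),
\]
\[
c_t=\half K_t^2,\qquad C_t=\int_0^tc_s\,ds,\qquad C=(C_{T_i\wedge T_j})_{1\le i,j\le k}.
\]
Given $\mathcal F$, the vector $(M_{T_j})_j$ has the centred normal density $\phi(\cdot\,;0,C)$. Our conditions are as follows.

\begin{description}
\item[(C1)] $(C_{T_j}-C_{T_{j-1}})^{-1}\in\bbL_{\infty-}$ for $j=1,\dots,k$.
\item[(C2)] $F$ is tame, and $r\mapsto D_rF$ and $(r,s)\mapsto D_rD_sF$, $r\le s$, are a.s.\ continuous.
\item[(C3)] $(\det\sigma_G)^{-1}\in\bbL_{\infty-}$.
\end{description}

For $\xi=(u,v)\in\R^k\times\R^{k+q}$ define the following polynomials in $\ii\xi$, where $\ii=\sqrt{-1}$:
\begin{gather*}
\lambda_t=\ii\sum_{j=1}^ku_j1_{\{t\le T_j\}},\qquad g_t=D_t\big(\ii v\cdot G-\half\,u\cdot Cu\big),\qquad D_tg_t=\lim_{r\uparrow t}D_rg_t,\\
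m_0(t)=1,\qquad m_1(t)=\int_0^t\lambda_sc_s\,ds,\qquad m_2(t)=m_1(t)^2+C_t.
\end{gather*}
With the functions
\[
\rho_0=\tfrac34b^2b'b''-\tfrac14b^2a''-\half(a'-b'^2)(a-bb'),\qquad
\rho_1=bb'^2-\half(ab)'-\tfrac14b^2b'',
\]
the anticipative symbol $\overline\sigma$ and the adaptive symbol $\underline\sigma$ are
\begin{align}
\overline\sigma&=\half\int_0^1\lambda_tK_t\,(g_t^2+D_tg_t)\,dt,\label{over}\\
\underline\sigma&=\int_0^1\lambda_t\big(\Sigma_t^{-1}\rho_1+\half\Sigma_tb''m_2(t)\big)\,dW_t
+\int_0^1\lambda_t\big(\Sigma_t^{-1}\rho_0+\half\Sigma_t(a''-b'b'')m_2(t)\big)\,dt\nonumber\\
&\quad+\int_0^1\big(\tfrac16\lambda_t^3K_t^3-\half\lambda_t^2K_t\,(bb')'m_1(t)\big)\,dt.\label{under}
\end{align}
Write $\sigma=\underline\sigma+\overline\sigma=\sum_\nu\mathfrak c_\nu(\ii\xi)^\nu$. By (C3), $G$ has a density $p^G$. For $(z,x)\in\R^k\times\R^{k+q}$ put
\begin{equation}\label{pn}
p_n(z,x)=\E[\phi(z;0,C)\,|\,G=x]\,p^G(x)+n^{-1/2}\sum_\nu(-\partial)^\nu\Big\{\E[\mathfrak c_\nu\,\phi(z;0,C)\,|\,G=x]\,p^G(x)\Big\}.
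\end{equation}
The derivatives act on $(z,x)$ and are initially taken in the sense of distributions.

\begin{theo}\label{main}
Under {\rm(A)} and {\rm(C1)--(C3)}, $p_n$ is an integrable function and, for all $L,\gamma>0$,
\[
\sup_{h\in\mathcal E(L,\gamma)}\Big|\E[h(Z_n,G)]-\int_{\R^d}h(z,x)\,p_n(z,x)\,dz\,dx\Big|=o(n^{-1/2}).
\]
\end{theo}

Applying this to $(z,y,x)\mapsto h(y_1z_1,\dots,y_kz_k,x)$ gives the expansion for the error itself.

\begin{cor}
Under the same conditions, and with the same uniformity and error term, the law of $(V^n_{T_1},\dots,V^n_{T_k},F)$ is approximated by the function
\[
(z,x)\mapsto\int_{(0,\infty)^k}p_n\Big(\frac{z_1}{y_1},\dots,\frac{z_k}{y_k},y,x\Big)\frac{dy}{y_1\cdots y_k}.
\]
\end{cor}

\subsection{On the conditions and the adaptive symbol}\label{compare}

Our conditions follow from those of \cite[Theorem 4.3]{PVY}. Condition (C1) there bounds all moments of $(T_j-s)/(C_{T_j}-C_s)$, uniformly in $s\in(T_{j-1},T_j)$. Condition (C2) there asks for $2k+q+9$ derivatives, where we use nine. Condition (C3) is printed there without the inverse. This is a misprint, since the proof uses the inverse and $p^G$ need not exist otherwise.

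The symbol \eqref{over} is that of \cite{PVY}. The adaptive symbol of \cite{PVY} also depends on $z$, but against $\phi(z;0,C)$ a linear factor $z$ can be replaced by $\ii Cu$. After this replacement it has the same terms in $\rho_1$ and $K^3$ as \eqref{under}. It differs in $\rho_0$ and in the terms containing $m_1$ and $m_2$.

To see that a change is necessary, take $a=0$, $b(x)=x$, $x_0=1$, $k=1$, $T_1=1$ and $F=\int_0^1t\,dW_t$. Then $\Sigma=X$, $K=-1$ and $\det\sigma_G=X_1^2/12$, so both sets of conditions hold. By independence of the increments,
\[
\E[X^n_1/X_1]=\Big(\E\big[(1+W_{1/n})\,e^{-W_{1/n}+1/(2n)}\big]\Big)^n=e\,(1-1/n)^n .
\]
Hence $\E[Z_n]=-\half n^{-1/2}+O(n^{-3/2})$. The coefficient of $\ii u$ in \eqref{under} is $W_1-\half$, in agreement with this. The formula in \cite[Section 4.2]{PVY} gives $\mu_1=W_1+\half$, and so predicts the mean $+\half n^{-1/2}$.

\section{Stochastic expansion of the error process}\label{sec3}

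We start from the classical bound for $U=X^n-X$ (see \cite{BT}): for all $l$ and $p$,
\begin{equation}\label{euler}
\sup_t\|U_t\|_{\bbD_{l,p}}\lesssim\ep .
\end{equation}
We recall the reason. The equation for $U$ is linear, with bounded coefficients $\int_0^1f'(X_t+sU_t)\,ds$ and forcing terms $f(X^n_{\varphi_n(t)})-f(X^n_t)$, for $f=a,b$. The $l$th derivative $D^lU$ solves the same linear equation in $\bbH^{\otimes l}$. Its forcing is made of derivatives of the forcing terms above and of derivatives of $U$ of order less than $l$. Induction on $l$, with the inequalities of Burkholder and Gronwall, gives \eqref{euler}. The uniform bounds on $X^n$ in $\bbD_{l,p}$ needed here come from the same induction applied to $X^n$.

In particular $Z_t=O(1)$. We only need to expand the coefficients of $Z$. Put $J_t=-\Sigma_t^{-1}b\,(a'-b'^2)$ and, for $f=a,b$,
\[
S_t(f)=\Sigma_t^{-1}\Big\{\half f''\,(\Sigma_tZ_t-bw_t)^2-f'\,\big(a\theta_t+b'(\Sigma_tZ_t-bw_t)w_t\big)\Big\}.
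\]

\begin{lem}\label{coeff}
We have $dZ_t=\alpha_t\,dt+\beta_t\,dW_t$, where
\[
\alpha_t=J_tw_t+\ep\big(S_t(a)-b'S_t(b)\big)+O(\ep^2),\qquad
\beta_t=K_tw_t+\ep S_t(b)+O(\ep^2).
\]
\end{lem}

\begin{proof}
Let $r_t(f)=f(X^n_{\varphi_n(t)})-f(X_t)-f'(X_t)U_t$. Since $d\Sigma_t=\Sigma_t(a'dt+b'dW_t)$, the product rule gives
\[
\ep\,\alpha_t=\Sigma_t^{-1}\big(r_t(a)-b'r_t(b)\big),\qquad \ep\,\beta_t=\Sigma_t^{-1}r_t(b).
\]
Let $Q_t=X^n_{\varphi_n(t)}-X_t$, which is $O(\ep)$ by \eqref{euler}. Taylor's formula at $X_t$, with integral remainder, yields
\begin{align*}
U_t-Q_t&=\ep\,b(X^n_{\varphi_n(t)})w_t+\ep^2a(X^n_{\varphi_n(t)})\theta_t=\ep\,bw_t+\ep\,b'Q_tw_t+\ep^2a\theta_t+O(\ep^3),\\
r_t(f)&=-f'\,(U_t-Q_t)+\half f''Q_t^2+O(\ep^3).
\end{align*}
The first line shows that $Q_t=\ep(\Sigma_tZ_t-bw_t)+O(\ep^2)$. Substituting in the second, we get $\Sigma_t^{-1}r_t(f)=-\ep\,\Sigma_t^{-1}f'bw_t+\ep^2S_t(f)+O(\ep^3)$.
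\end{proof}

The next lemma deals with the oscillation of $w_t^2$ around $\half$.

\begin{lem}\label{corrector}
The process $\zeta_t=(1-\theta_t)(w_t^2-\half\theta_t)\,c_t$ is an It\^o process with $\zeta_0=0$, $\zeta_t=O(1)$ and
\[
\dot\zeta_t=-nc_t(w_t^2-\half)+2\sqrt n\,(1-\theta_t)w_tc^W_t+O(1),\qquad
\zeta^W_t=2\sqrt n\,(1-\theta_t)w_tc_t+O(1).
\]
In particular, $\int_0^sK_t^2w_t^2\,dt=C_s+\OL(\ep)$.
\end{lem}

\begin{proof}
The process $\chi=(1-\theta)(w^2-\half\theta)$ is continuous, because both one-sided limits vanish at each grid point. Between grid points $d\theta=n\,dt$ and $dw=\sqrt n\,dW$, so
\[
d\chi=-n(w^2-\half)\,dt+2\sqrt n\,(1-\theta)w\,dW.
\]
Now apply the product rule to $\chi c$. For the last claim, integrate $d\zeta$ over $[0,s]$, divide by $n$ and use Burkholder's inequality.
\end{proof}

\section{Interpolation and Edgeworth expansion}\label{sec4}

\subsection{The interpolation}

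For $t\in[0,1]$ let
\[
Y_t=\Big(\big(Z_{t\wedge T_j}+M_{T_j}-M_{t\wedge T_j}\big)_{1\le j\le k},\;G\Big)\in\R^d .
\]
Then $Y_1=(Z_n,G)$, whereas $Y_0=((M_{T_j})_j,G)$ does not depend on $n$. Let $\pi$ be Lebesgue measure on $[0,1]$ plus a unit mass at each of $T_1,\dots,T_k$.

The first proposition is an exact identity. It uses neither the particular form of $G$ nor any non-degeneracy.

\begin{prop}\label{identity}
Let $G$ be any tame $\mathcal F$-measurable vector. There are $\mathcal F$-measurable random polynomials $P^n_t=\sum_{|\nu|\le6}P^n_{t,\nu}(\ii\xi)^\nu$ with $P^n_{t,\nu}=O(1)$ such that, for all $\xi$,
\begin{equation}\label{id}
\E[e^{\ii\xi\cdot Y_1}]-\E[e^{\ii\xi\cdot Y_0}]=\ep\int\E\big[e^{\ii\xi\cdot Y_t}P^n_t\big]\,\pi(dt).
\end{equation}
\end{prop}

\begin{prop}\label{limit}
Under {\rm(C2)}, for each fixed $\xi$,
\[
\sqrt n\,\big(\E[e^{\ii\xi\cdot Y_1}]-\E[e^{\ii\xi\cdot Y_0}]\big)\longrightarrow\E[e^{\ii\xi\cdot Y_0}\sigma].
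\]
\end{prop}

\begin{prop}\label{ibp}
Assume {\rm(C1)--(C3)}, and let $\gamma>0$ and $\Gamma=O(1)$. For $f\in C_c^\infty(\R^d)$, $x\in\R^d$, $|\nu|\le7$ and $t\in[0,1]$,
\begin{align}
\big|\E[x\cdot\nabla f(Y_t)]\big|&\lesssim|x|\,\|f\|_\gamma+n^{-7}\|x\cdot\nabla f\|_\gamma,\label{ibp1}\\
\big|\E[\partial^\nu f(Y_t)\,\Gamma]\big|&\lesssim\|f\|_\gamma+n^{-7}\max_{|\nu'|\le7}\|\partial^{\nu'}f\|_\gamma.\label{ibp2}
\end{align}
\end{prop}

\subsection{Proof of Theorem \ref{main}}

Let $\mu_n$ and $\mu$ be the laws of $Y_1$ and $Y_0$. Fix an even smooth probability density $\psi$ supported in the unit ball, and set
\[
\psi_n=n^d\psi(n\,\cdot),\qquad f_n=\sqrt n\,(\mu_n-\mu)*\psi_n .
\]
Below, $\gamma>0$ is arbitrary and $h\in C_c^\infty$ satisfies $\|h\|_\gamma\le1$.

\emph{Smoothing is negligible.} For $|x|\le1/n$ apply \eqref{ibp1} to $f=\int_0^1h(\cdot+rx)\,dr$, for which $x\cdot\nabla f=h(\cdot+x)-h$. This gives $|\E[h(Y_t+x)-h(Y_t)]|\lesssim1/n$. Averaging over $x$ with the density $\psi_n$, for $t=1$ and $t=0$, we obtain
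\begin{equation}\label{smooth}
\|\mu_n-\mu-\ep f_n\|_\gamma^*\lesssim1/n .
\end{equation}

\emph{Compactness.} By Fourier inversion, \eqref{id} implies
\[
\sqrt n\int f\,d(\mu_n-\mu)=\sum_{|\nu|\le6}\int\E\big[\partial^\nu f(Y_t)P^n_{t,\nu}\big]\,\pi(dt),\qquad f\in C_c^\infty .
\]
Take $f=\partial^\kappa(h*\psi_n)$ with $|\kappa|\le1$. The left side is then $\pm\int h\,\partial^\kappa f_n$. Since $\|\partial^{\nu'}(h*\psi_n)\|_\gamma\lesssim n^{|\nu'|}$, the right side is bounded by \eqref{ibp2}. Therefore
\[
\sup_n\int(1+|y|)^\gamma\big(|f_n(y)|+|\nabla f_n(y)|\big)\,dy<\infty\qquad\text{for every }\gamma .
\]
By Rellich's theorem, $(f_n)$ is relatively compact in $L^1$ of every ball. The bound with $\gamma+1$ controls the tails, so $(f_n)$ is relatively compact in $L^1((1+|y|)^\gamma dy)$.

\emph{Identification.} By Proposition \ref{limit}, every limit point of $(f_n)$ has Fourier transform $\E[e^{\ii\xi\cdot Y_0}\sigma]$. This is also the Fourier transform of the sum over $\nu$ in \eqref{pn}, because the expression in braces is the density of the measure $\E[\mathfrak c_\nu;\,Y_0\in\cdot\,]$. Hence that sum is a function $f_\infty$, and $f_n\to f_\infty$ in $L^1((1+|y|)^\gamma dy)$. The first term of \eqref{pn} is the density of $\mu$. By \eqref{smooth} we conclude that
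\[
\|\mu_n-p_n\|_\gamma^*=\|\mu_n-\mu-\ep f_\infty\|_\gamma^*=o(\ep).\qquad\qed
\]

\section{Proofs}\label{sec5}

\subsection{It\^o's formula with an anticipating factor}

Define
\[
\Phi_t=\E[e^{\ii\xi\cdot Y_t}\,|\,\mathcal F]=\exp\Big(\int_0^t\lambda_r\,dZ_r+\half\int_t^1\lambda_r^2c_r\,dr+\ii v\cdot G\Big),
\]
\[
\Theta_t=\lambda_t\alpha_t+\lambda_t\beta_tg_t+\half\lambda_t^2(\beta_t^2-c_t).
\]
Note that $|\Phi_t|\le1$ and $D_t\Phi_0=g_t\Phi_0$.

\begin{lem}\label{transport}
Let $\Gamma\in\bbD_{1,\infty}$ be $\mathcal F$-measurable. Let $\eta$ be an It\^o process on $[s,t]$ such that $\eta,\dot\eta,\eta^W$ are bounded in every $\bbL^p$. Then
\begin{align*}
&\E[\Phi_t\eta_t\Gamma]-\E[\Phi_s\eta_s\Gamma]\\
&\quad=\int_s^t\E\Big[\Phi_r\Big\{\big(\dot\eta_r+\eta^W_r(\lambda_r\beta_r+g_r)+\eta_r\Theta_r\big)\Gamma+\big(\eta_r^W+\lambda_r\beta_r\eta_r\big)D_r\Gamma\Big\}\Big]\,dr .
\end{align*}
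\end{lem}

\begin{proof}
We have $\Phi_r=e_r\Phi_0$ with the adapted factor $e_r=\exp(\int_0^r\lambda\,dZ-\half\int_0^r\lambda^2c)$. By It\^o's formula,
\[
d(e\eta)=e\big\{\dot\eta+\lambda\beta\eta^W+\eta\big(\lambda\alpha+\half\lambda^2(\beta^2-c)\big)\big\}\,dr+e\,(\eta^W+\lambda\beta\eta)\,dW .
\]
Stop $e\eta$ when $C_r$ first reaches a level $N$, so that $e$ stays bounded. Multiply by $\Phi_0\Gamma$ and take expectations. By duality, the stochastic integral becomes a time integral against $D_r(\Phi_0\Gamma)=\Phi_0(g_r\Gamma+D_r\Gamma)$. This is the stated formula up to the stopping time. The factor $e$ now appears only through $\Phi$, and $|\Phi|\le1$, so dominated convergence allows $N\to\infty$.
\end{proof}

For a process $R$, not necessarily adapted, we use the local averages
\begin{equation}\label{bars}
\bar R_r=n\int_r^{\varphi_n(r)+1/n}R_t\,dt,\qquad
\widetilde R_r=n\int_r^{\varphi_n(r)+1/n}D_rR_t\,dt .
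\end{equation}

\subsection{Proof of Proposition \ref{identity}}

We apply Lemma \ref{transport} three times. First, with $\eta=\Gamma=1$, it shows that the left side of \eqref{id} equals $\int_0^1\E[\Phi_t\Theta_t]\,dt$. By Lemma \ref{coeff},
\[
\Theta_t=w_tR_t+\lambda_t^2c_t(w_t^2-\half)+\ep\,\Theta^1_t+O(\ep^2),
\]
where
\[
R_t=\lambda_t(J_t+K_tg_t),\qquad
\Theta^1_t=\lambda_t\big(S_t(a)-b'S_t(b)\big)+\lambda_t(g_t+\lambda_tK_tw_t)S_t(b).
\]
Since $G$ and $C$ are tame, $\Theta_t$, $R_t$ and $D_rR_t$ are $O(1)$. They have degree at most $3$ in $\xi$. It remains to extract a factor $\ep$ from the first two terms of $\Theta_t$.

For the first term, apply the lemma on $[\varphi_n(t),t]$ with $\Gamma=R_t$ and $\eta=w$. Here $\eta$ starts from $0$, $\dot\eta=0$ and $\eta^W=\sqrt n$. Integrating over $t$ and exchanging the two time integrals, we find
\begin{align*}
\int_0^1\E[\Phi_tw_tR_t]\,dt&=\ep\int_0^1\E\big[\Phi_r\{(\lambda_r\beta_r+g_r)\bar R_r+\widetilde R_r\}\big]\,dr\\
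&\quad+\ep^2\int_0^1\E\big[\Phi_rw_r\{\Theta_r\bar R_r+\lambda_r\beta_r\widetilde R_r\}\big]\,dr .
\end{align*}

For the second term, apply the lemma on $[T_{j-1},T_j]$ with $\Gamma=1$ and $\eta=\zeta$ from Lemma \ref{corrector}. Dividing by $n$ gives
\begin{align*}
\int_{T_{j-1}}^{T_j}\E[\Phi_tc_t(w_t^2-\half)]\,dt
&=\ep\int_{T_{j-1}}^{T_j}\E\big[\Phi_t\big\{2(1-\theta_t)w_t\big(c^W_t+c_t(\lambda_t\beta_t+g_t)\big)+O(\ep)\big\}\big]\,dt\\
&\quad-\ep^2\,\E\big[\Phi_{T_j}\zeta_{T_j}-\Phi_{T_{j-1}}\zeta_{T_{j-1}}\big].
\end{align*}
Multiply by $\lambda_t^2$, which is constant on $(T_{j-1},T_j]$ and zero after $T_k$, and sum over $j$.

We have obtained \eqref{id}, with polynomials of degree at most $6$. The boundary terms define $P^n_{T_j}=O(\ep)$. For all other $t$, using $\beta_t=K_tw_t+O(\ep)$,
\begin{equation}\label{P}
P^n_t=\Theta^1_t+(\lambda_tK_tw_t+g_t)\bar R_t+\widetilde R_t+2\lambda_t^2(1-\theta_t)w_t\big(c^W_t+c_t(\lambda_tK_tw_t+g_t)\big)+O(\ep).
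\end{equation}
All these coefficients are $O(1)$. \qed

\subsection{Proof of Proposition \ref{limit}}

We must find the limit of $\int_0^1\E[\Phi_tP^n_t]\,dt$, whose integrand is bounded. Fix $t\in(0,1)$ different from $T_1,\dots,T_k$. By (C2) and (M2), in every $\bbL^p$,
\[
\bar R_t-(1-\theta_t)R_t\to0,\qquad\widetilde R_t-(1-\theta_t)D_tR_t\to0,
\]
where $D_tR_t=\lambda_t(J^W_t+K^W_tg_t+K_tD_tg_t)$. Thus, up to an error that tends to $0$ in $\bbL^2$, \eqref{P} equals
\[
\Pi_t=\Theta^1_t+(1-\theta_t)\Big\{(\lambda_tK_tw_t+g_t)R_t+D_tR_t+2\lambda_t^2w_t\big(c^W_t+c_t(\lambda_tK_tw_t+g_t)\big)\Big\}.
\]
This is a polynomial in $(\theta_t,w_t,Z_t)$, of degree at most $2$ in $Z_t$, with coefficients that do not depend on $n$. We claim that for $\Gamma\in\bbL^2(\mathcal F)$, $l\ge0$ and $j\in\{0,1,2\}$,
\begin{equation}\label{avg}
\E\big[\Phi_tw_t^lZ_t^j\,\Gamma\big]-\E[w_t^l]\;\E\big[\Phi_0\,m_j(t)\,\Gamma\big]\longrightarrow0 .
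\end{equation}

To prove this, write $\Phi_tZ_t^j\Gamma=N_t\Gamma'$, where $N_t=Z_t^j\exp(\int_0^t\lambda\,dZ)$ and $\Gamma'\in\bbL^2(\mathcal F)$ does not depend on $n$. Let $\mathcal G_n$ be generated by the increments of $W$ outside $[\varphi_n(t),t]$. By Lemma \ref{coeff}, $N_t-N_{\varphi_n(t)}=\OL(\ep)$. Moreover $\E[\Gamma'|\mathcal G_n]\to\Gamma'$ in $\bbL^2$, since this holds for polynomials in finitely many values of $W$, which are dense. As $w_t$ is independent of $\mathcal G_n$, it follows that
\[
\E[w_t^lN_t\Gamma']-\E[w^l_t]\,\E[N_t\Gamma']\to0 .
\]

Next, Proposition \ref{identity} holds for arbitrary times $T_j$ and for $G=(W_{s_1},\dots,W_{s_i})$. Hence the finite-dimensional distributions of $(Z,W)$ converge to those of $(M,W)$. By uniform integrability and the same density argument,
\[
\E[N_t\Gamma']\to\E\Big[M_t^j\exp\Big(\int_0^t\lambda\,dM\Big)\Gamma'\Big]=\E\Big[m_j(t)\exp\Big(\half\int_0^t\lambda^2c\Big)\Gamma'\Big]=\E[\Phi_0\,m_j(t)\,\Gamma].
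\]
The middle equality is a Gaussian computation conditional on $\mathcal F$. This proves \eqref{avg}.

Now $w_t\sim N(0,\theta_t)$, and $\theta_t$ is the fractional part of $nt$. Thus $\int_0^1\theta_t^l\,y(t)\,dt\to(l+1)^{-1}\int_0^1y(t)\,dt$ for every integrable $y$. By \eqref{avg} and dominated convergence, the required limit is $\int_0^1\E[\Phi_0\langle\Pi_t\rangle]\,dt$. Here $\langle\cdot\rangle$ replaces $Z_t^j$ by $m_j(t)$, and averages over $\theta$ uniform on $[0,1]$ and $w\sim N(0,\theta)$.

It remains to compute $\langle\Pi_t\rangle$; we drop the index $t$. Odd powers of $w$ average to zero, while $\langle\theta\rangle=\langle w^2\rangle=\half$ and $\langle(1-\theta)w^2\rangle=\frac16$. Hence
\[
\langle S(f)\rangle=\half\Sigma f''m_2+\Sigma^{-1}\big(\tfrac14b^2f''-\half f'(a-bb')\big),\qquad
\langle wS(b)\rangle=-\half(bb')'m_1,
\]
and
\begin{align*}
\langle\Pi\rangle&=\half\lambda K(g^2+D_tg_t)+\lambda g\big(\langle S(b)\rangle+\half J+\half K^W\big)+\lambda\big(\langle S(a)\rangle-b'\langle S(b)\rangle+\half J^W\big)\\
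&\quad+\tfrac16\lambda^3K^3-\half\lambda^2K(bb')'m_1 .
\end{align*}
It\^o's formula gives $(\Sigma^{-1}bf)^W=\Sigma^{-1}b^2f'$, so that
\[
K^W=-\Sigma^{-1}b^2b'',\qquad J^W=-\Sigma^{-1}b^2(a''-2b'b'').
\]
The brackets multiplying $\lambda g$ and $\lambda$ are therefore, respectively,
\[
\Sigma^{-1}\rho_1+\half\Sigma b''m_2\qquad\text{and}\qquad\Sigma^{-1}\rho_0+\half\Sigma(a''-b'b'')m_2 .
\]
Finally, $\E[\Phi_0\int y_tg_t\,dt]=\E[\Phi_0\int y_t\,dW_t]$ for adapted $y$, by duality. Applied to the $\lambda g$ term, this shows that the limit is $\E[\Phi_0\sigma]=\E[e^{\ii\xi\cdot Y_0}\sigma]$. \qed

\subsection{Proof of Proposition \ref{ibp}}

The idea is that the oscillating direction $r\mapsto K_rw_r$ moves $Z$ by an amount of order one, but hardly moves any tame variable. Set
\[
\mathcal D_s\Gamma=\int_0^sK_rw_r\,D_r\Gamma\,dr .
\]

\emph{Step 1.} We show that
\begin{equation}\label{fast}
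\mathcal D_s\Gamma=\OL(\ep)\quad\text{for tame }\Gamma,\qquad\qquad\mathcal D_sZ_t=C_{s\wedge t}+\OL(\ep).
\end{equation}
Let $R_t=1_{\{t\le s\}}K_tD_t\Gamma$. By (M1),
\[
w_tR_t=\sqrt n\,\delta\big(1_{[\varphi_n(t),t]}R_t\big)+\sqrt n\int_{\varphi_n(t)}^tD_rR_t\,dr .
\]
Integration over $t$ gives $\mathcal D_s\Gamma=\ep\,\delta(\bar R)+\ep\int_0^1\widetilde R_r\,dr$, in the notation \eqref{bars}. Since $R_t$ and $D_rR_t$ are $\OL(1)$, the continuity of $\delta$ proves the first claim.

The first claim applies to $J_t$ and $K_t$. Also, $\mathcal D_sw_t=\sqrt n\int_{\varphi_n(t)}^t1_{\{r\le s\}}K_rw_r\,dr=\OL(\ep)$, and $\mathcal D_s$ maps $O(\ep)$ to $\OL(\ep)$ by the Cauchy--Schwarz inequality. By Lemma \ref{coeff}, $\mathcal D_s\alpha_t$ and $\mathcal D_s\beta_t$ are thus $\OL(\ep)$. Differentiating the equation for $Z$ and using the stochastic Fubini theorem, we get
\[
\mathcal D_sZ_t=\int_0^{s\wedge t}K_rw_r\beta_r\,dr+\int_0^t\mathcal D_s\alpha_r\,dr+\int_0^t\mathcal D_s\beta_r\,dW_r .
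\]
The first integral is $C_{s\wedge t}+\OL(\ep)$ by Lemmas \ref{coeff} and \ref{corrector}, and the other two are $\OL(\ep)$. This proves \eqref{fast}.

\emph{Step 2.} From now on, let $\bD$ and $\boldsymbol\delta$ be the derivative and the divergence with respect to $(W,B)$, and take Sobolev norms accordingly. Write $Y=Y_t$ and $\Delta=\det\sigma_Y$. By \eqref{euler}, (M2) and (C2), $Y$ is bounded in $\bbD_{8,p}$ for every $p$. We show that
\begin{equation}\label{nondeg}
(\Delta+n^{-7})^{-1}=\OL(1).
\end{equation}
For $j\le k$ consider the element of $\bbH^2$ given by
\[
\varrho^j_r=\big(K_rw_r1_{\{r\le t\wedge T_j\}},\;2^{-1/2}K_r1_{\{t<r\le T_j\}}\big).
\]
The variables $G$ and $M_s$ are tame, the latter by Burkholder's inequality. Hence \eqref{fast} gives, for $l\le k$,
\begin{align*}
\langle\varrho^j,\bD Y^l\rangle&=C_{t\wedge T_j\wedge T_l}+\int_t^11_{\{r\le T_j\wedge T_l\}}c_r\,dr+\OL(\ep)=C_{T_j\wedge T_l}+\OL(\ep),\\
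\langle\varrho^j,\bD G\rangle&=\OL(\ep).
\end{align*}
We have $\det C=\prod_j(C_{T_j}-C_{T_{j-1}})$. By (C1) and (C3), the entries of $C^{-1}$ and $\sigma_G^{-1}$ therefore belong to $\bbL_{\infty-}$. Pair $\bD(\xi\cdot Y)$ with the $\varrho^j$ and solve for $u$; then bound $v$ by means of $\sigma_G^{-1}$. This yields
\begin{align*}
|u|&\le\Lambda_1\big(\|\bD(\xi\cdot Y)\|+\ep|\xi|\big),\\
|v|&\le\|\sigma_G^{-1}\|^{1/2}\,\|\bD(v\cdot G)\|\le\Lambda_2\big(\|\bD(\xi\cdot Y)\|+|u|\big),
\end{align*}
where $\Lambda_1,\Lambda_2=\OL(1)$ do not depend on $\xi$. So there is $\Lambda=\OL(1)$ such that
\[
|\xi|\le\Lambda\big(\|\bD(\xi\cdot Y)\|+\ep|\xi|\big)\qquad\text{for all }\xi\in\R^d .
\]
If $\ep\Lambda\le\half$, every eigenvalue of $\sigma_Y$ is at least $(2\Lambda)^{-2}$. Otherwise $n<(2\Lambda)^2$. In both cases $(\Delta+n^{-7})^{-1}\le(2\Lambda)^{2d}+(2\Lambda)^{14}$, which proves \eqref{nondeg}.

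\emph{Step 3.} By \eqref{nondeg} and the chain rule, $\Xi=(\Delta+n^{-7})^{-1}$ is bounded in $\bbD_{7,p}$ for every $p$. Let $A_j=\sum_l(\operatorname{adj}\sigma_Y)_{jl}\,\bD Y^l$, where $\operatorname{adj}$ denotes the adjugate matrix. Then $\langle\bD f(Y),A_j\rangle=\Delta\,\partial_jf(Y)$. Since $1=\Delta\Xi+n^{-7}\Xi$, duality gives
\begin{equation}\label{onestep}
\E[\partial_jf(Y)\,\Gamma]=\E\big[f(Y)\,\boldsymbol\delta(\Gamma\,\Xi A_j)\big]+n^{-7}\,\E\big[\partial_jf(Y)\,\Gamma\,\Xi\big].
\end{equation}
If $1\le l\le7$ and $\Gamma$ is bounded in $\bbD_{l,p}$ for every $p$, then $\boldsymbol\delta(\Gamma\,\Xi A_j)$ is bounded in $\bbD_{l-1,p}$ for every $p$, by (M1). Moreover, all moments of $Y$ are bounded.

Taking $\Gamma=1$ in \eqref{onestep}, multiplying by $x_j$ and summing over $j$, we obtain \eqref{ibp1}. Applying \eqref{onestep} $|\nu|$ times in succession, we obtain \eqref{ibp2}. \qed

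\begin{thebibliography}{99}

\bibitem{BCP} V. Bally, L. Caramellino and G. Poly (2020): Regularization lemmas and convergence in total variation. \emph{Electron. J. Probab.} 25. arXiv:1907.12328.

\bibitem{BT} V. Bally and D. Talay (1996): The law of the Euler scheme for stochastic differential equations I. Convergence rate of the distribution function. \emph{Probab. Theory Related Fields} 104, 43--60.

\bibitem{CKL} E. Cl\'ement, A. Kohatsu-Higa and D. Lamberton (2006): A duality approach for the weak approximation of stochastic differential equations. \emph{Ann. Appl. Probab.} 16, 1124--1154.

\bibitem{JP} J. Jacod and P. Protter (1998): Asymptotic error distributions for the Euler method for stochastic differential equations. \emph{Ann. Probab.} 26, 267--307.

\bibitem{KP} T. G. Kurtz and P. Protter (1991): Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs. In \emph{Stochastic Analysis}, Academic Press, 331--346.

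\bibitem{Ku} H. J. Kushner (1984): \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press.

\bibitem{NNPe} I. Nourdin, D. Nualart and G. Peccati (2016): Quantitative stable limit theorems on the Wiener space. \emph{Ann. Probab.} 44, 1--41.

\bibitem{NNPo} I. Nourdin, D. Nualart and G. Poly (2013): Absolute continuity and convergence of densities for random vectors on Wiener chaos. \emph{Electron. J. Probab.} 18. arXiv:1207.5115.

\bibitem{N} D. Nualart (2006): \emph{The Malliavin Calculus and Related Topics}, 2nd edition. Springer.

\bibitem{NY} D. Nualart and N. Yoshida (2019): Asymptotic expansion of Skorohod integrals. \emph{Electron. J. Probab.} 24. arXiv:1801.00120.

\bibitem{PVY} M. Podolskij, B. Veliyev and N. Yoshida (2020): Edgeworth expansion for Euler approximation of continuous diffusion processes. \emph{Ann. Appl. Probab.} 30, 1971--2003. arXiv:1811.07832.

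\bibitem{Y13} N. Yoshida (2013): Martingale expansion in mixed normal limit. \emph{Stochastic Process. Appl.} 123, 887--933.

\bibitem{Y21} N. Yoshida (2021): Asymptotic expansion of a variation with anticipative weights. arXiv:2101.00089.

\end{thebibliography}

\end{document}
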